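\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\vt}{\mathbf t}
\newcommand{\esp}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}

\title{\bf Norm estimation and signal detection in linear regression with unknown variance at all sparsity levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

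\begin{abstract}
We observe $N$ samples from a linear regression with isotropic design, an $s$-sparse parameter in $\RR^p$ and unknown noise level $\s$. Carpentier, Collier, Comminges, Tsybakov and Wang found the minimax rates for estimating the $\ell_2$-norm of the parameter, estimating its square and detecting the signal, assuming that $s\log(ep/s)/N$ is small. We remove this assumption. In the Gaussian model, if $s/N$ is bounded by a constant less than $1$, the minimax rate for the norm is
\[
\s\min\Big(\sqrt{\frac{s\log(1+\sqrt p/s)}{N}},\,1\Big)+\frac{\s}{\sqrt N}\binom ps^{1/(N-s)}.
\]
The formula holds within a factor $C^{N/(N-s)}$ for every $s<N$, and the rate is infinite if $s\ge N$ and $p>N$. We also find the sample complexity of detection for all values of the parameters, and we extend the rates for the squared norm.
\end{abstract}

\section{Introduction}

Let the data $(\XX,\bY)$ follow the model
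\[
\bY=\XX\bt+\s\bxi ,
\]
where the $N\times p$ matrix $\XX$ and the vector $\bxi\in\RR^N$ have jointly independent, centered entries of variance one. The level $\s>0$ is unknown. The parameter $\bt$ lies in the set $B_0(s)$ of vectors with at most $s$ nonzero coordinates, $1\le s\le p$. We write $\prob_{\bt,\s}$ for the law of the data, $\|\cdot\|$ for the $\ell_2$-norm, and $Q(\bt)=\|\bt\|^2$. Throughout, $p\ge2$ and $\delta\in(0,1/2)$ is fixed. We study the three problems considered in \cite{CCCTW}.

\medskip
{\bf Estimation of $\|\bt\|$ and $\|\bt\|^2$.} The minimax rate for the norm, in units of $\s$, is
\[
\phi_*=\inf\Big\{\phi>0:\ \inf_{\hat T}\ \sup_{\s>0}\ \sup_{\bt\in B_0(s)}\prob_{\bt,\s}\big(|\hat T-\|\bt\||>\s\phi\big)\le\delta\Big\},
\]
with $\inf\emptyset=\infty$. For the squared norm, the rate depends on the size of the signal. We let $q_*(\kappa,\s)$ be the infimum of all $q$ such that some estimator satisfies $\prob_{\bt,\s'}(|\hat T-Q(\bt)|>q)\le\delta$ whenever $\bt\in B_0(s)$, $\|\bt\|\le\kappa$ and $\s'\in[\s/2,\s]$.

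\medskip
{\bf Signal detection.} The risk of a test $\Delta$ at separation $\rho$ is
\[
R(\Delta,\rho)=\sup_{\s>0}\prob_{\mathbf 0,\s}(\Delta=1)+\sup_{\s>0}\ \sup_{\bt\in B_0(s),\,\|\bt\|\ge\s\rho}\prob_{\bt,\s}(\Delta=0).
\]
The separation rate $\rho_*$ is the infimum of all $\rho$ for which some test has risk at most $\delta$. The sample complexity $N_*(\rho)$ is the least $N$ for which such a test exists at a given $\rho$.

\medskip
The answers are expressed through
\[
\Psi=s\log\Big(1+\frac{\sqrt p}{s}\Big),\qquad \psi=\sqrt{\frac\Psi N},\qquad m=N-s,\qquad \Gamma=\binom ps^{1/m},
\]
where we put $\Gamma=\infty$ if $s\ge N$.

\section{Related work}

The closest work is that of Carpentier, Collier, Comminges, Tsybakov and Wang \cite{CCCTW}, which builds on \cite{CCT,CCCTW19}. For Gaussian design and noise, they prove that $\phi_*\asymp\rho_*\asymp\psi$ and that the rate for $Q$ is $\min(\kappa^2,\s^2\psi^2+\s\kappa/\sqrt N)$, under the condition
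\[
s\log(ep/s)\le\kappa_0N\quad\text{for a small constant }\kappa_0. \tag{P}
\]
Their upper bounds also cover subGaussian entries. Condition (P) keeps $\Gamma$ bounded, and it provides a preliminary estimator of $\bt$ with error $O(\s)$.

\paragraph{Signal detection.} Ingster, Tsybakov and Verzelen \cite{ITV} study the asymptotic detection boundary. Verzelen \cite{V} discovered that, for $s\le\min(p^{1/3},N/5)$, the separation rate blows up like $\exp(Cs\log p/N)$. The constant $C$ is different in his upper and lower bounds, and he obtains similar results for estimating $\bt$. For binary vectors, a known noise level and $s\le p^{1/2-\gamma}$, Reeves, Xu and Zadik \cite{RXZ} locate the sharp threshold $N\sim2s\log(p/s)/\log(1+\|\bt\|^2/\s^2)$ at large signal-to-noise ratios. With arbitrary coefficients, the exponent $1/N$ suggested by this threshold becomes $1/(N-s)$.

\paragraph{Estimation of $\|\bt\|$ and $\|\bt\|^2$.} With no sparsity assumption, $Q(\bt)$ can be estimated with error $(\|\bt\|^2+\s^2)(N^{-1/2}+\sqrt p/N)$; see \cite{D,VG} and \cite[Remark 1]{CCCTW}. Estimators of this kind already give the testing rate $\psi$ for $s>\sqrt p$ and small $\psi$. They give no finite bound on $\phi_*$, since their error for the norm grows with $\|\bt\|$. We know of no earlier matching bounds on $\phi_*$ when $\Gamma$ is unbounded.

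\paragraph{Methods.} The debiasing and thresholding in Section~\ref{sec:gen} are adapted from \cite{CCCTW}. Our preliminary estimators are exponentially weighted averages over supports, in the spirit of \cite{RT}. Their analysis uses the telescoping of marginal likelihoods, as in \cite{YB}; the area theorem argument of \cite{RXZ} is related. Truncated second moments are a classical tool, and \cite{RXZ} applies them to this model. Lemma~\ref{lem:two} is a variant of Assouad's method \cite{T}.

\section{Summary of the results}

For standard normal design and noise we obtain the following. Constants depend only on $\delta$, and on $\gamma\in(0,1)$ where it appears.

\begin{itemize}
\item {\bf Estimation of $\|\bt\|$.} For all $p$ and all $s<N$,
\begin{equation}\label{main}
c\min(\psi,1)+c^{N/m}\frac{\Gamma}{\sqrt N}\ \le\ \phi_*\ \le\ C\min(\psi,1)+C^{N/m}\frac{\Gamma}{\sqrt N}.
\end{equation}
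Thus $\phi_*\asymp\min(\psi,1)+\Gamma/\sqrt N$ for $s\le(1-\gamma)N$. If $s\ge N$ and $p>N$, then $\phi_*=\infty$. In particular, when $\psi\le1$, the rate $\psi$ of \cite{CCCTW} holds with (P) replaced by $s\le N/3$, and the constant $1/3$ cannot be increased (Corollary~\ref{cor:third}).

\item {\bf Signal detection.} If $\psi\le c$, then $\rho_*\asymp\psi$, whatever the value of $s$. If $\psi\ge C$, then $\rho_*\asymp\Gamma$ for $s\le(1-\gamma)N$, and $\rho_*=\infty$ for $s\ge N$. For all $p,s,\rho$,
\begin{equation}\label{sample}
N_*(\rho)\asymp\frac{\Psi}{\rho^2}\quad(\rho\le1),\qquad
N_*(\rho)\asymp\min\bigg(\Psi,\ s+\frac{\log\binom ps}{\log(1+\rho)}\bigg)\quad(\rho\ge1).
\end{equation}

\item {\bf Estimation of $\|\bt\|^2$.} Assume $\min(s,\sqrt p)\log p\le N$, and either $s\le(1-\gamma)N$, or $s\ge N$ and $p\ge CN$. With $B=\min(\kappa+\s,\s\Gamma)$,
\begin{equation}\label{qrate}
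q_*(\kappa,\s)\asymp\min\Big\{\kappa^2,\ \min(\s^2,B^2\psi^2)+\frac{B\kappa}{\sqrt N}\Big\}.
\end{equation}
In this range, the rate of \cite{CCCTW} for $Q$ holds for all $\kappa$ only when $\Gamma$ is bounded.
\end{itemize}

Some questions remain open. The two sides of \eqref{main} need not have the same order when $N-s=o(N)$, and we do not treat $\phi_*$ at the point $s=p=N$. In the window $c<\psi<C$, we locate the jump of $\rho_*$ only up to a constant factor in $N$, as in \eqref{sample}. If the first assumption of the last item is weakened to $\log p\le N$, we obtain \eqref{qrate} within a factor $\log p$. Finally, our estimators use $s$, and they involve a sum over all supports, so they do not run in polynomial time.

\section{Assumptions and notation}

The upper bounds use the first condition below and the lower bounds use the second.
\begin{itemize}
\item[(SG)] The entries of $\XX$ and $\bxi$ are $M$-subGaussian and have densities bounded by $K$.
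\item[(G)] The entries of $\XX$ and $\bxi$ are standard normal.
\end{itemize}
The high-dimensional upper bounds of \cite{CCCTW} do not need densities. We need them to work outside (P).

We denote by $\bX^i$ and $\bX_j$ the rows and columns of $\XX$, by $\XX_S$ the matrix of the columns in $S$, and by $\varphi_\nu$ the $\mathcal N(0,\nu^2)$ density. Put
\[
v(\vt)=(\s^2+\|\vt-\bt\|^2)^{1/2},\qquad V=v(\mathbf 0).
\]
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\delta,K,M$ and may change from line to line. The quantity $\Psi$ increases with $s$, and
\begin{equation}\label{Psi}
\max\big\{\log(1+\sqrt p),\ \min(s,\sqrt p)\log2\big\}\le\Psi\le\min\Big\{\sqrt p,\ s+\log\binom ps\Big\}.
\end{equation}
We often use $(p/s)^s\le\binom ps\le(ep/s)^s$ and $(N/m)^m\le e^N$.

\section{Generic estimator}\label{sec:gen}

We are given a vector $\vt\in\RR^p$, a number $\eta\in(0,1)$ and $n\ge0$ observations. Let $\alpha,\beta$ be large constants depending on $M$. The statistic
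\[
\hat U=\|\vt\|^2+\frac1n\sum_i\big(Y_i^2-(\bX^i\vt)^2\big)
\]
estimates $V^2$; for $n=0$ we set $\hat U=\|\vt\|^2$. If $n<\alpha\Psi/\eta$, we define $\hat Q(\vt,n,\eta)=\max(\hat U,0)$.

Otherwise, take four disjoint groups of $\lfloor n/4\rfloor$ observations. Let $\hat v^2$ be the average of $(Y_i-\bX^i\vt)^2$ over one group. Let $\bz^{(1)},\bz^{(2)},\bz^{(3)}$ be the averages of $\vt+(Y_i-\bX^i\vt)(\bX^i)^T$ over the other three. Put $\hat J=\{1,\dots,p\}$ if $s>\sqrt p$, and
\[
\hat J=\big\{j:\ (z^{(3)}_j)^2>\alpha\hat v^2\log(1+p/s^2)/n\big\}\qquad\text{if }s\le\sqrt p.
\]
Set
\[
\tilde Q=\sum_{j\in\hat J}z_j^{(1)}z_j^{(2)},\qquad
\mathcal C=\Big\{x\ge0:\ |\tilde Q-x|\le\frac\beta\eta\Big(\frac{\hat v^2\Psi}{n}+\hat v\sqrt{\frac xn}\Big)\Big\}.
\]
We define $\hat Q(\vt,n,\eta)$ as the point of $\mathcal C$ closest to $\hat U$ (the smaller one in case of a tie, and $0$ if $\mathcal C$ is empty).

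\begin{theorem}\label{th:gen}
Assume (SG). Let $\bt\in B_0(s)$ and $v=v(\vt)$. With probability at least $1-\eta$,
\[
|\hat Q(\vt,n,\eta)-Q(\bt)|\le\min\Big\{\frac{Cv^2\Psi}{\eta^2(n+1)},\ 2\s^2+\frac{Cv^2}{\eta^2\sqrt{n+1}}\Big\}+\frac{Cv\|\bt\|}{\eta^2\sqrt{n+1}},
\]
where $C$ depends only on $M$.
\end{theorem}

\section{Preliminary estimators}\label{sec:pre}

Halving the sample would at least square $\Gamma$, while a small hold-out sample would lose the factor $N^{-1/2}$. We therefore let the data choose the split.

Let $s<N$ and $\bar\Gamma=A^{N/m}\Gamma$, where $A$ is a large constant depending on $\delta,K,M$. Put $n_0=s$. For $1\le\ell\le\bar\ell:=\lfloor\log_2m\rfloor+1$, put
\[
n_\ell=N-\lfloor m2^{-\ell}\rfloor,\qquad b_\ell=n_\ell-n_{\ell-1}\ge1,\qquad g_\ell=2^{-\ell}m/N .
\]
Then $n_{\bar\ell}=N$, $\sum b_\ell=m$ and $\sum\ell b_\ell\le2m$.

For $|S|=s$, let $\mathbb M_S$ consist of the first $s$ rows of $\XX_S$; it is almost surely invertible. For a trial noise level $\nu>0$, let $\pi_\nu$ be the average, over all such $S$, of the probability measures on $\RR^S$ with densities $|\det\mathbb M_S|\prod_{i\le s}\varphi_\nu(Y_i-\bX^i\vt)$. Define $Z_0(\nu)=1$ and
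\[
Z_\ell(\nu)=\int\prod_{s<i\le n_\ell}\varphi_\nu(Y_i-\bX^i\vt)\,\pi_\nu(d\vt),\qquad
r_\ell(\nu)=\Big(\frac{Z_{\ell-1}(\nu)}{Z_\ell(\nu)}\Big)^{1/b_\ell}.
\]
Let $\pi_{\nu,\ell}$ be the probability measure obtained by normalizing the measure under this integral, and let $\hat\bt_\ell(\nu)$ be its mean. We will see that $r_\ell(\nu)$ is an observable bound on the error of $\hat\bt_\ell(\nu)$.

Call $(\ell,\nu)$ \emph{admissible} if $\nu\in2^{\mathbb Z}$ and $r_\ell(\nu)\le\bar\Gamma\nu g_\ell^4$. Let $\hat\nu_\ell$ be the least $\nu$ with $(\ell,\nu)$ admissible, and let $\hat\bt_\ell=\hat\bt_\ell(\hat\nu_\ell)$. If there is no least one, put $\hat\nu_\ell=\infty$ and $\hat\bt_\ell=\mathbf 0$. Note that $\hat\bt_\ell$ depends only on the first $n_\ell$ observations. Finally, set
\[
\hat\bt_0=\mathbf 0,\qquad g_0=1,\qquad\hat\nu_0=\frac{\|\bY\|}{\bar\Gamma\sqrt N},\qquad\hat\ell\in\mathop{\rm argmin}_{0\le\ell\le\bar\ell}\hat\nu_\ell .
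\]
For $s\ge N$, put $\bar\Gamma=\infty$ and use only the level $\hat\ell=0$. In all cases, write $\bar B=\min(V,\s\bar\Gamma)$.

\begin{theorem}\label{th:pre}
Under (SG), for all $\bt\in B_0(s)$ and $\s>0$, we have $v(\hat\bt_{\hat\ell})\le C\bar Bg_{\hat\ell}^3$ with probability at least $1-\delta/2$.
\end{theorem}

\section{Upper bounds}\label{sec:up}

\subsection{Estimation of $Q(\bt)$ and $\|\bt\|$}

Let $h_0=N$, and $h_\ell=N-n_\ell$ for $\ell\ge1$. Compute $\hat Q_\ell=\hat Q(\hat\bt_\ell,h_\ell,\delta g_\ell/4)$ from the last $h_\ell$ observations. Our estimators are $\hat Q=\hat Q_{\hat\ell}$ and $\hat\Lambda=\hat Q^{1/2}$.

\begin{theorem}\label{th:est}
Assume (SG). For all $p,s,N$, all $\bt\in B_0(s)$ and all $\s>0$, with probability at least $1-\delta$,
\begin{align}
|\hat Q-Q(\bt)|&\le C\Big(\min(\s^2,\bar B^2\psi^2)+\frac{\bar B\|\bt\|}{\sqrt N}\Big),\label{upQ}\\
|\hat\Lambda-\|\bt\||&\le C\Big(\s\min(\psi,1)+\frac{\bar B}{\sqrt N}\Big).\label{upN}
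\end{align}
\end{theorem}

This gives the upper bound in \eqref{main}. Together with the estimator $\hat T=0$, it also gives the upper bound in \eqref{qrate}.

\subsection{Signal detection}

For a large constant $\beta'$, define
\[
\Delta_1=\ind\big\{\hat Q_0>\beta'\psi^2\|\bY\|^2/N\big\},\qquad
\Delta_2=\ind\Big\{\min_{|S|=s}{\rm dist}(\bY,{\rm Span}\,\XX_S)\le\|\bY\|/\bar\Gamma\Big\}.
\]

\begin{theorem}\label{th:test}
Assume (SG). If $\psi\le c$, then $R(\Delta_1,C\psi)\le\delta$. If $s<N$, then $R(\Delta_2,C\bar\Gamma)\le\delta$.
\end{theorem}

\section{Lower bounds}\label{sec:low}

In this section we assume (G). The terms involving only $\psi$ in the next two theorems are known \cite[Theorem 6]{CCCTW}; our argument recovers them along the way.

\begin{theorem}\label{th:lowtest}
We always have $\rho_*\ge c\min(\psi,1)$. If $\psi\ge C$, then $\rho_*\ge c^{N/m}\Gamma$ for $s<N$, and $\rho_*=\infty$ for $s\ge N$.
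\end{theorem}

\begin{theorem}\label{th:lownorm}
If $s<N$, then $\phi_*\ge c\min(\psi,1)+c^{N/m}\Gamma/\sqrt N$. If $s\ge N$ and $p>N$, then $\phi_*=\infty$.
\end{theorem}

\begin{theorem}\label{th:lowQ}
Let $\log p\le N$. Assume either $s\le(1-\gamma)N$, or $s\ge N$ and $p\ge CN$. With $B=\min(\kappa+\s,\s\Gamma)$ and constants depending on $\delta,\gamma$,
\[
q_*(\kappa,\s)\ge c\min\big\{\kappa^2,\ \s^2\min(\psi^2,1)+B\kappa/\sqrt N\big\}.
\]
If also $\min(s,\sqrt p)\log p\le N$, the term $\s^2\min(\psi^2,1)$ can be replaced by $\min(\s^2,B^2\psi^2)$.
\end{theorem}

When the last condition fails, \eqref{Psi} gives $\psi^2\ge c/\log p$. The two terms then differ by a factor of at most $C\log p$.

\begin{corollary}\label{cor:third}
If $s\le N/3$ and $\psi\le1$, then $\phi_*\asymp\psi$. If $s=\lfloor xN\rfloor$ and $p=\lfloor N^y\rfloor$ with fixed $0<x<1<y\le2$, then, as $N\to\infty$,
\[
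\phi_*\asymp N^{-1/2}\max\big(N^{y/4},\ N^{(y-1)x/(1-x)}\big).
\]
In particular, for $y=2$ we have $\psi\le1$, and $\phi_*/\psi\to\infty$ whenever $x>1/3$.
\end{corollary}

\begin{proof}
For the first claim, by \eqref{main} it suffices to show $\Gamma\le C\sqrt\Psi$. Note that $s/m\le1/2$. If $s>\sqrt p$, then $\Gamma\le(e\sqrt p)^{1/2}$. If $s\le\sqrt p$, then $\log\binom ps\le s+2\Psi+s\log s$, so $\Gamma\le C\sqrt s$. In both cases we conclude by \eqref{Psi}. The second claim follows from \eqref{main} and $\Gamma\asymp(p/s)^{s/m}$.
\end{proof}

\begin{corollary}
The relations \eqref{sample} hold for all $p$, $s$ and $\rho$.
\end{corollary}

\begin{proof}
Write $H=\log\binom ps$. The test $\Delta_1$ gives $N_*(\rho)\le C\Psi/\min(\rho,1)^2$. By \eqref{Psi}, this proves the upper bounds for $\rho$ below any fixed constant. For larger $\rho$, let $N\ge2s+4H/\log(1+\rho)$. Then $\bar\Gamma\le A^2\sqrt{1+\rho}$, so $\Delta_2$ succeeds.

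Conversely, let $\rho\ge1$ and $N\le c'\min(\Psi,s+H/\log(1+\rho))$ with $c'$ small. Then $\psi$ is large. Moreover, either $N\le s$ or $H\ge N\log(1+\rho)/(2c')$. In both cases Theorem~\ref{th:lowtest} gives $\rho_*>\rho$. For small $\rho$, the lower bound follows from the first claim of that theorem. For $c\le\rho\le1$, use $N_*(\rho)\ge N_*(1)\ge c\Psi$.
\end{proof}

\section{Proof of Theorem~\ref{th:gen}}

The residuals $\varepsilon_i=Y_i-\bX^i\vt$ are $Mv$-subGaussian with variance $v^2$. We have $\esp\hat U=V^2$ for $n\ge1$, and $Y_i^2-(\bX^i\vt)^2=\varepsilon_i(2Y_i-\varepsilon_i)$. Since $V\le\|\bt\|+v$, Chebyshev's inequality shows that, with probability at least $1-\eta/3$,
\begin{equation}\label{U}
|\hat U-Q(\bt)|\le\s^2+C\eta^{-1/2}\frac{v\|\bt\|+v^2}{\sqrt{n+1}}.
\end{equation}
For $n=0$ this is immediate. If $n<\alpha\Psi/\eta$, then $\s^2\le v^2\le Cv^2\Psi/(\eta(n+1))$, and the theorem follows from \eqref{U}.

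Let $n\ge\alpha\Psi/\eta$. By Chebyshev's inequality, $\hat v^2\in[v^2/2,3v^2/2]$ with probability at least $1-\eta/3$. We condition on such a value of $\hat v$. The vectors $\bz^{(k)}$ are independent, with mean $\bt$ and covariance matrices of spectral norm at most $Cv^2/n$. Hence, given $\hat J$, the variable $\tilde Q$ has mean $\|\bt_{\hat J}\|^2$ and variance at most
\[
C\big(v^2\|\bt\|^2/n+v^4|\hat J|/n^2\big).
\]

If $s>\sqrt p$, there is no bias and $|\hat J|=p\le C\Psi^2$. Suppose $s\le\sqrt p$, and put $\lambda=\log(1+p/s^2)$. Then $s\lambda\le2\Psi\le2n$. The variables $X_{ij}\varepsilon_i$ have subexponential norm at most $Cv$. For $\alpha$ large, Bernstein's inequality gives $\prob(j\in\hat J)\le2e^{-\lambda}$ whenever $\theta_j=0$. Thus $\esp|\hat J|\le s+2s^2\le C\Psi^2$. Also,
\[
\esp\|\bt_{\hat J^c}\|^2\le2\sum_{j:\theta_j\ne0}\Big(\frac{\alpha\hat v^2\lambda}n+\esp(z_j^{(3)}-\theta_j)^2\Big)\le\frac{Cv^2\Psi}n .
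\]
In both cases, $\esp|\tilde Q-Q(\bt)|\le C(v^2\Psi/n+v\|\bt\|/\sqrt n)$. By Markov's inequality, $Q(\bt)\in\mathcal C$ with conditional probability at least $1-\eta/3$ if $\beta$ is large.

On this event, the error $E=|\hat Q(\vt,n,\eta)-Q(\bt)|$ is at most $2|\hat U-Q(\bt)|$. With \eqref{U}, this gives the second bound in the minimum. Moreover, the estimator and $Q(\bt)$ both lie in $\mathcal C$, so
\[
E\le\frac C\eta\Big(\frac{v^2\Psi}n+\frac{v(\|\bt\|+\sqrt E)}{\sqrt n}\Big).
\]
Solving for $E$ gives the first bound. \qed

\section{Proofs for Sections \ref{sec:pre} and \ref{sec:up}}

\subsection{Preliminary lemmas}

We use the following result of Rudelson and Vershynin \cite[Theorem 1.1]{RV}. If a vector $\bz$ has independent coordinates with densities bounded by $K$, then its orthogonal projection $P\bz$ onto a $d$-dimensional subspace has density at most $(C_0K)^d$, where $C_0$ is absolute. Consequently, there is $K_1$ depending only on $K$ such that
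\begin{equation}\label{ball}
\prob(\|P\bz\|\le x\sqrt d)\le(K_1x)^d\quad\text{for all }x>0,
\end{equation}
and such that the density of $Y_i-\bX^i\vt$ is at most $K_1/v(\vt)$. Applying \eqref{ball} to $\bY/V$, and using Markov's inequality, we see that with probability at least $1-\delta/8$,
\begin{equation}\label{Y}
cV\le\|\bY\|/\sqrt N\le CV,\qquad\|\bxi\|\le C\sqrt N .
\end{equation}

\begin{lemma}\label{lem:det}
Let $s\le N$, $\eta\in(0,1)$, and let $\mathbb M$ be a fixed $s\times s$ submatrix of $\XX$. There is $C_\eta$, depending on $\eta$ and $K$, such that $(\det\mathbb M)^2\ge N^sC_\eta^{-N}$ with probability at least $1-\eta^N/2$.
\end{lemma}

\begin{proof}
The modulus of the determinant is the product of the distances from each column to the span of the preceding ones. Given those columns, such a distance $D$ is the length of a projection of some dimension $d$, and $d$ runs from $s$ to $1$. By \eqref{ball}, $\esp D^{-1/2}\le Cd^{-1/4}$. Thus $\esp|\det\mathbb M|^{-1/2}\le C^s(s!)^{-1/4}$. Now use $s!\ge N^se^{-N}$ and Markov's inequality.
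\end{proof}

\begin{lemma}\label{lem:rad}
For all $\nu>0$, $1\le\ell\le\bar\ell$ and $x\ge1$, we have $\prob\big(v(\hat\bt_\ell(\nu))>xK_1r_\ell(\nu)\big)\le1/x$.
\end{lemma}

\begin{proof}
Write $b=b_\ell$ and $\pi_{\nu,0}=\pi_\nu$. The function $v^b$ is convex, so
\[
\Big(\frac{v(\hat\bt_\ell(\nu))}{r_\ell(\nu)}\Big)^b\le\frac{Z_\ell(\nu)}{Z_{\ell-1}(\nu)}\int v^b\,d\pi_{\nu,\ell}
=\int v(\vt)^b\prod_{n_{\ell-1}<i\le n_\ell}\varphi_\nu(Y_i-\bX^i\vt)\,\pi_{\nu,\ell-1}(d\vt).
\]
Given the first $n_{\ell-1}$ observations, the $b$ factors in the product are independent. Each has expectation at most $K_1/v(\vt)$. The right-hand side therefore has expectation at most $K_1^b$, and Markov's inequality applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pre}}

The case $s\ge N$ is trivial. Let $s<N$, and work on the event \eqref{Y}.

\emph{Step 1: there is an admissible pair with $\nu<2\s$.} Take $\nu\in2^{\mathbb Z}\cap[\s,2\s)$ and a set $S$ of size $s$ containing the support of $\bt$. The distance from $\bY$ to ${\rm Span}\,\XX_S$ is at most $\s\|\bxi\|$. Keeping only the term $S$ and computing the Gaussian integral, we get
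\[
Z_{\bar\ell}(\nu)\ge\binom ps^{-1}\frac{|\det\mathbb M_S|}{\det(\XX_S^T\XX_S)^{1/2}}(2\pi\nu^2)^{-m/2}e^{-\|\bxi\|^2/2}.
\]
Hadamard's inequality gives $\esp\det(\XX_S^T\XX_S)\le N^s$. By Lemma~\ref{lem:det} and Markov's inequality, outside a further event of probability $\delta/8$,
\[
\prod_\ell r_\ell(\nu)^{b_\ell}=\frac1{Z_{\bar\ell}(\nu)}\le C^N\binom ps\nu^m .
\]
If no $(\ell,\nu)$ were admissible, this product would exceed
\[
(\bar\Gamma\nu)^m\prod_\ell g_\ell^{4b_\ell}\ge A^N\binom ps\nu^m\Big(\frac mN\Big)^{4m}2^{-8m}\ge\Big(\frac A{256e^4}\Big)^N\binom ps\nu^m .
\]
This is impossible for $A$ large.

\emph{Step 2: admissible pairs with small $\nu$ are accurate.} Let $C'\ge2$ be at least the constant $C$ in \eqref{Y}. Let $\nu_*$ be the largest element of $2^{\mathbb Z}$ not exceeding $C'\bar B/\bar\Gamma$. By Lemma~\ref{lem:rad} and a union bound, with probability at least $1-\delta/4$,
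\[
v\big(\hat\bt_\ell(2^{-k}\nu_*)\big)\le C2^{\ell+k/2}r_\ell(2^{-k}\nu_*)\qquad\text{for all }1\le\ell\le\bar\ell,\ k\ge0 .
\]
Since $2^\ell g_\ell\le1$, every admissible pair $(\ell,2^{-k}\nu_*)$ with $k\ge0$ then satisfies
\begin{equation}\label{adm}
\s\le v\big(\hat\bt_\ell(2^{-k}\nu_*)\big)\le C2^{-k/2}\bar Bg_\ell^3 .
\end{equation}
In particular, the admissible values of $\nu$ are bounded away from zero. By Step 1,
\[
\hat\nu_{\hat\ell}\le\min(2\s,\hat\nu_0)\le C'\bar B/\bar\Gamma .
\]
If $\hat\ell\ge1$, then \eqref{adm} proves the theorem. If $\hat\ell=0$, then $cV\le\bar\Gamma\hat\nu_0\le C'\bar B$, which is again the claim. \qed

\subsection{Proof of Theorem~\ref{th:est}}

For each $\ell$, the vector $\hat\bt_\ell$ is independent of the last $h_\ell$ observations. Since $\sum_\ell\delta g_\ell/4\le\delta/2$, the conclusion of Theorem~\ref{th:gen} holds for all $\ell$ at once with probability at least $1-\delta/2$. Use it at $\hat\ell$, together with Theorem~\ref{th:pre} and $h_\ell+1\ge Ng_\ell$. All the resulting powers of $g_{\hat\ell}\le1$ are nonnegative, so
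\[
|\hat Q-Q(\bt)|\le C\min\big(\bar B^2\psi^2,\ \s^2+\bar B^2/\sqrt N\big)+C\bar B\|\bt\|/\sqrt N .
\]
If $\|\bt\|\ge\s$, then $\bar B\le2\|\bt\|$; otherwise $\bar B\le2\s$. Either way, \eqref{upQ} follows.

Put $u=\s\min(\psi,1)+\bar B/\sqrt N$. We have $\min(\s^2,\bar B^2\psi^2)\le\s\min(\s,\bar B\psi)$. The same two cases show that the right-hand side of \eqref{upQ} is at most $Cu\max(u,\|\bt\|)$. Since $|\hat\Lambda-\|\bt\||$ is bounded both by $|\hat Q-Q(\bt)|^{1/2}$ and by $|\hat Q-Q(\bt)|/\|\bt\|$, we obtain \eqref{upN}. \qed

\subsection{Proof of Theorem~\ref{th:test}}

By Theorem~\ref{th:gen} and $N^{-1/2}\le C\psi$, with probability at least $1-\delta/2$ we have both \eqref{Y} and
\[
|\hat Q_0-Q(\bt)|\le C(V^2\psi^2+V\|\bt\|\psi).
\]
If $\bt=\mathbf 0$, this gives $\Delta_1=0$ for $\beta'$ large. If $\|\bt\|\ge C'\s\psi$ and $C'\psi\le1$, then $\|\bt\|\ge C'V\psi/\sqrt2$. For $C'$ large, it follows that $\hat Q_0\ge Q(\bt)/2$ and $\Delta_1=1$.

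Now consider $\Delta_2$. If $\bt=\mathbf 0$, apply \eqref{ball} to the projection of $\bxi$ orthogonal to ${\rm Span}\,\XX_S$. The probability of rejection is at most
\[
\frac\delta8+\binom ps\big(C\sqrt{N/m}/\bar\Gamma\big)^m\le\frac\delta8+(C/A)^N\le\frac\delta2
\]
for $A$ large. Under the alternative, on the event \eqref{Y}, the minimal distance is at most $C\s\sqrt N$, while $\|\bY\|\ge c\|\bt\|\sqrt N$. Thus $\Delta_2=1$ once $\|\bt\|\ge C\s\bar\Gamma$. \qed

\section{Proofs of the lower bounds}

In the statements and proofs of the lemmas below, $C$ without a subscript is an absolute constant and $\eta\in(0,1/8)$. We use three standard facts.

\begin{itemize}
\item[(F1)] Suppose that two priors give mixtures at total variation distance at most $C\sqrt\eta$. Suppose that a functional is at most $x$ under one prior and at least $x+w$ under the other, each with probability at least $1-\eta$. Then, at some parameter value, any estimator errs by at least $w/2$ with probability at least $(1-C\sqrt\eta)/2-\eta$; see \cite[Chapter 2]{T}. We fix $\eta=\eta(\delta)$ so that this probability exceeds $\delta$.

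\item[(F2)] Let $L=dP/dP_0$ and $0\le\tilde L\le L$. If $\esp_0\tilde L\ge1-\eta$ and $\esp_0\tilde L^2\le1+C\eta$, then the total variation distance between $P$ and $P_0$ is at most $C\sqrt\eta$. This follows from the Cauchy--Schwarz inequality.

\item[(F3)] If $S,S'$ are independent uniform $d$-subsets of a set of size $n$, then $\esp e^{\lambda|S\cap S'|}\le\exp\{d^2(e^\lambda-1)/n\}$ for $\lambda\ge0$. This follows by comparison with the binomial law \cite[Theorem 4]{H}.
\end{itemize}

\subsection{Preliminary lemmas}

The first lemma shows that a small sparse signal can pass for additional noise. Let $s_2=\min(s,\lfloor\sqrt p\rfloor)$ and $\max(s_2,p/3)\le p_2\le p$. Let $\bu_2\in\RR^{p_2}$ have a uniformly random support of size $s_2$ and nonzero entries equal to $s_2^{-1/2}$. We denote mutual information by $I$.

\begin{lemma}\label{lem:plant}
Let $(\mathcal D,\bW)$ be a random pair with $\bW\in\RR^N$. Let $\bze\in\RR^N$ and $\XX'\in\RR^{N\times p_2}$ be standard normal, with $(\mathcal D,\bW)$, $\bze$, $\XX'$, $\bu_2$ independent. Let $\tau>0$. There is $c_\eta>0$ such that, if $I(\bze;\mathcal D,\bW+\tau\bze)\le c_\eta\Psi$, then the laws of
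\[
(\mathcal D,\XX',\bW+\tau\XX'\bu_2)\qquad\text{and}\qquad(\mathcal D,\XX',\bW+\tau\bze)
\]
are at total variation distance at most $C\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $g$ be the conditional density of $\bze$ given $(\mathcal D,\bW+\tau\bze)$, with respect to the standard normal law. The likelihood ratio of the two laws is the average of $g(\XX'\bu_2)$ over $\bu_2$.

Put $\Psi_2=s_2\log(1+p_2/s_2^2)$. By \eqref{Psi}, $\Psi_2\ge\Psi/C$. Pinsker's inequality gives $\esp|\log g(\bze)|\le I+\sqrt{2I}$, where $I$ is the mutual information in the statement. Hence, for $c_\eta$ small, the truncation $\tilde g=g\ind\{g\le e^{\eta\Psi_2/2}\}$ removes a mass of at most $\eta$.

Nelson's hypercontractive inequality \cite{N} implies $\esp\tilde g(\bze)\tilde g(\bze')\le\|\tilde g\|_{1+x}^2$ for jointly normal standard vectors with $\esp\bze(\bze')^T=x\mathbb I_N$, $0\le x\le1$. Here $\|\tilde g\|_{1+x}^2\le e^{\eta\Psi_2x}$. Apply this to $\XX'\bu_2$ and $\XX'\bu_2'$, for which $x=|S\cap S'|/s_2$. By (F3), the truncated second moment is at most
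\[
\exp\Big\{\frac{s_2^2}{p_2}\Big[\Big(1+\frac{p_2}{s_2^2}\Big)^\eta-1\Big]\Big\}\le e^\eta .
\]
We conclude by (F2).
\end{proof}

We now define the main prior. Let $k\ge0$ and $d\ge1$ with $k+d\le N$, and let $p_1\ge d$. Let $a=\eta/\sqrt N$, $\e\in(0,1]$ and $t_0\in[1,3/2]$. The vector $\bt\in\RR^{k+p_1}$ is built from the following independent ingredients.
\begin{itemize}
\item The first $k$ coordinates are independent and uniform on $[0,a]$.
\item The remaining coordinates vanish outside a uniform $d$-subset $S$ of the last $p_1$ indices.
\item On $S$ we put $\bt_S=T\bu/\|\bu\|$, with $T$ uniform on $[t_0,t_0+a]$ and $\bu$ uniform on $[1,2]^d$.
\end{itemize}
The entries of $\bu/\|\bu\|$ lie in $[1/(2\sqrt d),2/\sqrt d]$, and $V^2=\|\bt\|^2+\e^2\in[1,4]$.

Let $P$ be the law of $(\XX,\bW)$, where $\bW=\XX\bt+\e\bxi$. Let $f_0$ be the marginal density of $\bW$; it is a mixture of the densities $\mathcal N(0,V^2\mathbb I_N)$. Let $P_0$ be the product of the two marginals of $P$, and let $L_S$ be the density with respect to $P_0$ of the law of $(\XX,\bW)$ given $S$. Thus $L=dP/dP_0$ is the average of the $L_S$.

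\begin{lemma}\label{lem:mom}
There are $C_1,C_2$, depending only on $\eta$, with the following property. Suppose that
\begin{equation}\label{entropy}
\binom{p_1}d\ge C_1^N\e^{-(N-k-d)} .
\end{equation}
Then there are events $\mathcal E_S$ with $\esp_0[L_S\ind_{\mathcal E_S}]\ge1-\eta^N$ such that $G(S,S')=\esp_0[L_S\ind_{\mathcal E_S}L_{S'}]$ satisfies
\begin{align}
\esp\big[G(S,S')\ind\{|S\cap S'|\le d/2\}\big]&\le\exp\big(C\eta k+d^2e^{C_2N/d}/p_1\big),\label{small}\\
\esp\big[G(S,S')\ind\{|S\cap S'|>d/2\}\big]&\le\eta^{2N}.\label{large}
\end{align}
Here $S$ and $S'$ are independent and uniform.
\end{lemma}

\begin{proof}
Let $\bar S=S\cup\{1,\dots,k\}$ and $D_\eta=C\log(1/\eta)$. Define
\[
\mathcal E_S=\big\{\|\bW\|^2\le D_\eta N,\quad\det(\XX_{\bar S}^T\XX_{\bar S})\ge N^{k+d}C_\eta^{-N}\big\}.
\]
Its probability given $S$ is at least $1-\eta^N$, by a chi-square tail bound, the Cauchy--Binet formula and Lemma~\ref{lem:det}. We bound $G$ in two ways.

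First, $\bu/\|\bu\|$ has density at most $(2\sqrt d)^d$ on the unit sphere. The prior density on $\RR^{\bar S}$ is therefore at most $\Pi=a^{-k-1}(2\sqrt d)^d$. Integrating over $\RR^{\bar S}$, the density of $\bW$ given $(\XX,S)$ is at most
\[
\Pi\det(\XX_{\bar S}^T\XX_{\bar S})^{-1/2}(2\pi\e^2)^{-(N-k-d)/2}.
\]
Also $\Pi\le(2\sqrt N/\eta)^{k+d}\sqrt N/\eta$ and $f_0(\bw)\ge(8\pi)^{-N/2}e^{-\|\bw\|^2/2}$. Hence, for some $C'_\eta$,
\begin{equation}\label{G1}
G(S,S')\le\sup_{\mathcal E_S}L_S\le(C'_\eta)^N\e^{-(N-k-d)} .
\end{equation}

Second, fix $\bw$ and two values $\bt,\bt'$ with supports $\bar S,\bar S'$. Let $y=\langle\bt,\bt'\rangle/(VV')\in[0,1)$. The expectation over $\XX$ of the product of the two likelihoods at $\bw$ is the joint density, at $(\bw,\bw)$, of two centered normal vectors with covariances $V^2\mathbb I_N$, $V'^2\mathbb I_N$ and correlation $y$. Divided by the product of its marginals, this density equals
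\[
(1-y^2)^{-N/2}\exp\Big(\|\bw\|^2\,\frac{2y/(VV')-y^2(V^{-2}+V'^{-2})}{2(1-y^2)}\Big)\le(1-y^2)^{-N/2}e^{y\|\bw\|^2}.
\]
Integrating over $\bt$ and $\bt'$, we obtain
\begin{equation}\label{G2}
G(S,S')\le\sup\,(1-y^2)^{-N/2}e^{D_\eta Ny},
\end{equation}
where the supremum is over the possible values of $y$. If $|S\cap S'|=i$, then
\[
y\le ka^2+\frac{4i}d,\qquad1-y^2\ge\frac{\|\bt_{S\setminus S'}\|^2}{V^2}\ge\frac{d-i}{16d}.
\]
For $i\le d/2$, \eqref{G2} gives $G\le\exp\{(D_\eta+16)(\eta^2k+4Ni/d)\}$. Now \eqref{small} follows from (F3).

For $i>d/2$, put $j=d-i$, $z=j/d<1/2$ and $H=\log\binom{p_1}d$. We have $\binom{p_1}j\le(p_1/d)^j(ed/j)^j\le e^{zH+d}$ for $j\ge1$, and the final bound also holds for $j=0$. The probability of this value of $i$ is thus at most
\[
2^d\binom{p_1}je^{-H}\le e^{2N-(1-z)H}.
\]
If $zH\le N$, then \eqref{G1} and \eqref{entropy} bound its contribution to \eqref{large} by $(e^3C'_\eta/C_1)^N$. If $zH>N$, then \eqref{G2} bounds the contribution by
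\[
\big(16e^{4+2D_\eta}\,(H/N)\,e^{-H/N}\big)^{N/2},\qquad\text{where }H/N\ge\log C_1 .
\]
For $C_1$ large, both bounds are at most $(\eta^2/2)^N$. There are at most $N$ values of $i$, so \eqref{large} follows.
\end{proof}

We write $\tilde L$ for the average of the $L_S\ind_{\mathcal E_S}$. The sum of the bounds \eqref{small} and \eqref{large} controls $\esp_0\tilde L^2$.

When $\psi$ is small, $P$ can be distinguished from $P_0$. The next lemma shows that some coordinate of $\bt$ nevertheless remains uncertain, and it transfers this uncertainty to the norm.

\begin{lemma}\label{lem:two}
Let $A_0\ge1$. There are $C_3$ and $\mu_0$, depending on $\eta$ and $A_0$, with the following property. Suppose that $s\le N$, $\log p\le A_0N$, $\e\in(0,1]$, $\binom ps\ge C_3^N\e^{-m}$ and $\mu\ge\mu_0$. Then there are two priors $\pi_\pm$ on $B_0(s)\cap\{\|\bt\|\le2\mu\}$ whose mixtures at noise level $\e$ are at total variation distance at most $C\sqrt\eta$, and a number $x$ such that
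\[
\pi_-(Q\le x)\ge1-\eta,\qquad\pi_+(Q\ge x+3\mu a)\ge1-\eta .
\]
\end{lemma}

\begin{proof}
Use the main prior with $t_0=1$ and
\[
k=\lceil s\sqrt{s/p}\,\rceil,\qquad d=s-k,\qquad p_1=p-k .
\]
The assumptions give $p/s\ge C_3^{N/s}/e$ and $s\ge(\log C_3)/A_0$. For $C_3$ large, we therefore have $k\le s/2$ and
\[
\frac{d^2}{p_1}e^{C_2N/d}\le k\sqrt{s/p}\;e^{2C_2N/s}\le\eta k .
\]
Moreover, $\binom{p_1}d\ge\binom ps(s/2p)^k$ and $k\log(2p/s)\le2s+\log(2p)\le(3+A_0)N$. Thus \eqref{entropy} holds for $C_3$ large.

Let $\bar P$ be the law of $(\XX,\bW)$ conditioned on the event $\mathcal E_S$ for the drawn support $S$. Its density is $\tilde L/\esp_0\tilde L$. Lemma~\ref{lem:mom} and Jensen's inequality give ${\rm KL}(\bar P,P_0)\le C\eta k$.

Draw independent signs $\omega_1,\dots,\omega_k$, and add $2a\omega_j$ to $\theta_j$ for each $j\le k$. The response becomes $\bY=\bW+2a\sum_{j\le k}\omega_j\bX_j$. Under $\bar P$, compare the law of $(\XX,\bY)$ given $\bom$ with $P_0$. This yields
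\[
I(\bom;\XX,\bY)\le{\rm KL}(\bar P,P_0)+\bar\esp\log\frac{f_0(\bW)}{f_0(\bY)} .
\]
Since $V\ge1$, the function $\log f_0(\bw)+\|\bw\|^2/2$ is convex. Averaging over $\bom$ first, we bound the last term by $2a^2\sum_{j\le k}\bar\esp\|\bX_j\|^2\le4\eta^2k$.

The signs are independent, so $\sum_jI(\omega_j;\XX,\bY)\le I(\bom;\XX,\bY)\le C\eta k$. Hence some $j$ has $I(\omega_j;\XX,\bY)\le C\eta$. By Pinsker's inequality, the laws of the data given $\omega_j=1$ and given $\omega_j=-1$ are at distance at most $C\sqrt\eta$. Removing the conditioning on $\mathcal E_S$ costs at most $2\eta$.

Let $\pi_\pm$ be the law of the parameter given $\omega_j=\pm1$, with $\mu$ added to its $j$th coordinate. This addition acts on the data by the bijection $\bY\mapsto\bY+\mu\bX_j$, so the distance is unchanged. The $j$th coordinate lies in $\mu+[2a,3a]$ under $\pi_+$ and in $\mu+[-2a,-a]$ under $\pi_-$. The sum $U$ of the squares of the other coordinates has the same law under both priors, and ${\rm Var}\,U\le9a^2+81ka^4\le Ca^2$. For $\mu_0$ large, $|U-\esp U|\le\mu a$ with probability at least $1-\eta$, and the parameter has norm at most $2\mu$. The lemma follows with $x=\esp U+\mu^2$.
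\end{proof}

The last lemma is needed only for the second claim of Theorem~\ref{th:lowQ}.

\begin{lemma}\label{lem:fisher}
Take the main prior with $k=0$ and $t_0=1$, built for $N-1$ observations. Assume that \eqref{entropy} holds with $N-1$ in place of $N$, and that $\e\ge N^{-1/4}$. Let $\bW=\XX\bt+\e\bxi\in\RR^N$, and let $\bze$ be an independent standard normal vector. Then $I(\bze;\XX,\bW+\tau\bze)\le CN\tau^2$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Given $\XX$, the mutual information is the increase of differential entropy from $\bW$ to $\bW+\tau\bze$. De Bruijn's identity and the decrease of Fisher information under convolution \cite{S} bound it by $\tau^2/2$ times the Fisher information of $\bW$ given $\XX$. By symmetry of the rows, the expectation of the latter is $N\,\esp\int f'^2/f$. Here
\[
f(w)=\int\varphi_\e(w-\bX^N\bt)\,\varpi(d\bt),
\]
and $\varpi$ is the posterior given the first $N-1$ observations. It remains to show $\esp\int f'^2/f\le C$.

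We use a local form of Glaeser's inequality \cite{G}. Let $F(w)=\sup_{|x-w|\le1}|f''(x)|$. Positivity of $f$ and Taylor's formula give $|f'|\le f/h+hF/2$ for $0<h\le1$. With $h^2=f/(f+F)$, we get $f'^2/f\le\frac94(f+F)$. Since $F(w)\le\int_{w-1}^{w+1}(|f''|+|f'''|)$,
\[
\int\frac{f'^2}f\le C\big(1+\|f''\|_{L^1}+\|f'''\|_{L^1}\big)\le C+C\Big(\int(1+t^6)\big(|\hat f|^2+|\hat f\,'|^2\big)\,dt\Big)^{1/2}.
\]
The second inequality follows from the Cauchy--Schwarz inequality with weight $1+w^2$ and Plancherel's theorem.

We have $\hat f(t)=e^{-\e^2t^2/2}\int e^{it\bX^N\bt}\varpi(d\bt)$, where $\bX^N$ is standard normal and independent of $\varpi$. Since $\|\bt\|\le2$, taking expectation over $\bX^N$ gives
\[
\esp_{\bX^N}\big(|\hat f(t)|^2+|\hat f\,'(t)|^2\big)\le C(1+t^2)\iint e^{-t^2(\e^2+\|\bt-\bt'\|^2/2)}\,\varpi(d\bt)\,\varpi(d\bt').
\]
If $|S\cap S'|\le d/2$, then $\|\bt-\bt'\|^2\ge1/8$. Therefore
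\[
\esp\int f'^2/f\le C\big(1+\e^{-9}o\big)^{1/2},
\]
where $o$ is the probability that two posterior draws satisfy $|S\cap S'|>d/2$.

By Bayes' rule, one of the two draws can be taken to be the true parameter. Now use the notation of Lemma~\ref{lem:mom} with $n=N-1$ observations. The posterior weight of $S'$ is $L_{S'}/(\binom{p_1}dL)$, and $P(L<\eta^n)\le\eta^n$. The event $\mathcal E_S$ fails with probability at most $\eta^n$. By \eqref{large},
\[
o\le2\eta^n+\eta^{-n}\eta^{2n}=3\eta^n .
\]
Thus $\e^{-9}o\le3N^{9/4}8^{1-N}\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lowtest}}

Apply Lemma~\ref{lem:plant} with $\bW=\bxi$, $p_2=p$ and $\tau=c\min(\psi,1)$. The mutual information is at most $N\tau^2/2\le c^2\Psi/2$. The lemma compares $\bt=\mathbf 0$ with a prior on $\{\|\bt\|=\tau\}$, at noise levels $\sqrt{1+\tau^2}$ and $1$. Hence $\rho_*\ge c\min(\psi,1)$. By (F1), we also get $\phi_*\ge c\min(\psi,1)$.

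Now let $\psi$ be large. If $s>N$, then $\sqrt p\ge\psi^2N$. Replacing $s$ by $N$ then changes $\psi^2$ into $\log(1+\sqrt p/N)$, which is still large. We may thus assume $s\le N$. From $\sqrt p/s=e^{\psi^2N/s}-1$ we get $p/s^2\ge e^{\psi^2N/s}$. Consequently,
\[
s^2e^{C_2N/s}/p\le\eta,\qquad\binom ps\ge e^{\psi^2N}\ge C_1^N .
\]
Take the main prior with $k=0$, $d=s$, $p_1=p$. Condition \eqref{entropy} holds with $\e=C_1^{N/m}/\Gamma\le1$ if $s<N$, and with every $\e\in(0,1]$ if $s=N$. By Lemma~\ref{lem:mom} and (F2), $P$ and $P_0$ are at distance at most $C\sqrt\eta$. The law $P_0$ is a mixture of null distributions, and $\|\bt\|\ge1$ under the prior. Hence $\rho_*\ge1/\e$. \qed

\subsection{Proof of Theorem~\ref{th:lownorm}}

\paragraph{Case $s<N$.} The bound $\phi_*\ge c\min(\psi,1)$ has just been proved. It remains to obtain the term $c^{N/m}\Gamma/\sqrt N$.

Suppose first that $\psi$ is large enough for the previous proof to apply. Use the priors of that proof with $t_0=1$ and $t_0=1+2a$, and the same $\e=C_1^{N/m}/\Gamma$. Their norms are separated by $a$. Each mixture is within $C\sqrt\eta$ of its own law $P_0$. The two laws $P_0$ are within $C\eta$ of each other: their variances $V^2$ can be coupled to differ by at most $Ca$, so their Kullback--Leibler divergence is at most $CNa^2$. By (F1), $\phi_*\ge ca/\e$, as required.

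Suppose next that $\psi$ is bounded by that constant. By \eqref{Psi}, $\log p\le A_0N$ for some $A_0=A_0(\delta)$. If $\Gamma<C_3^{N/m}$, the claim follows from $\phi_*\ge c\min(\psi,1)\ge c/\sqrt N$. Otherwise, apply Lemma~\ref{lem:two} with $\e=C_3^{N/m}/\Gamma$. The norms are at most $2\mu$, so a gap $3\mu a$ in $Q$ is a gap of at least $3a/4$ in the norm. Again $\phi_*\ge ca/\e$.

\paragraph{Case $s\ge N$, $p>N$.} Take $\s=1$ and use only the first $N+1$ columns. Let $\bz$ be the vector in their kernel with $z_N=-1$. Almost surely it is unique, all its coordinates are nonzero, and $|z_{N+1}|\ne1$. Write $\bz_-$ for its first $N-1$ coordinates.

For $\mu>1$, let $\mathbf G\sim\mathcal N(0,\mu^4\mathbb I_{N-1})$. Let $U$ be an independent symmetric variable with $\log|U|$ uniform on $[0,\log\mu]$. Set
\[
\bt=(\mathbf G,U,0),\qquad\bt^\circ=(\mathbf G,0,U),\qquad\bt'=\bt+U\bz=(\mathbf G+U\bz_-,0,Uz_{N+1}).
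\]
All three vectors are $N$-sparse, and $\XX\bt'=\XX\bt$. Given $\XX$, the laws of $\bt'$ and $\bt^\circ$ are at distance at most $|\log|z_{N+1}||/\log\mu+\|\bz\|/\mu$, which tends to $0$ as $\mu\to\infty$.

For $N\ge2$, the ratio $(\|\bt'\|-\|\bt\|)/U$ differs by $o_P(1)$ from $\langle\mathbf G/\|\mathbf G\|,\bz_-\rangle$. This variable is almost surely nonzero, and its law does not depend on $\mu$. For $N=1$, we have $\|\bt'\|-\|\bt\|=|U|(|z_2|-1)$. In both cases $|\|\bt'\|-\|\bt\||\to\infty$ in probability.

Fix an estimator and a finite $\phi$. Since $\bt$ and $\bt'$ produce the same data, the probabilities of missing $\|\bt\|$ and $\|\bt'\|$ by more than $\phi$ sum to at least $1-o(1)$. The second probability is within $o(1)$ of the error probability under the prior of $\bt^\circ$. The maximal error probability is therefore at least $1/2>\delta$. \qed

\subsection{Proof of Theorem~\ref{th:lowQ}}

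Let $C_4$ be a large constant. Let $D\ge C_4^{1/\gamma}$ be a second large constant. In the case $s\ge N$, we require $p\ge C_4N$.

\emph{Step 1: the terms without $B$.} Apply Lemma~\ref{lem:plant} with $\bW=\s\bxi/2$, $p_2=p$ and $\tau^2=\min(\kappa^2,c\s^2\min(\psi^2,1))$. Both noise levels lie in $[\s/2,\s]$, so $q_*\ge c\tau^2$.

Next, compare the one-sparse vectors with first coordinates $\kappa$ and $\kappa-\eta\min(\kappa,\s/\sqrt N)$, at noise level $\s$. Their divergence is at most $\eta^2/2$, so $q_*\ge c\min(\kappa^2,\s\kappa/\sqrt N)$. These two bounds correspond to \cite[Theorem 7]{CCCTW}. They prove both claims when $B\le D\s$.

From now on, $B>D\s$, and hence $B\le2\kappa$. If $s\ge N$, we replace $s$ by $N$ in the constructions, so that $m=0$, and we keep the original values of $B$, $\psi$ and $s_2$. In both cases of the theorem,
\begin{equation}\label{star}
\binom ps\ge C_4^N\e^{-m}\qquad\text{for all }\e\in[D\s/B,1].
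\end{equation}
Indeed, in the first case $1/\e\le\Gamma/D$ and $m\ge\gamma N$. In the second case $\binom pN\ge(p/N)^N$.

\emph{Step 2: the term $B\kappa/\sqrt N$.} Put $\lambda=B/D$, $\e=\s/\lambda$ and $\mu=\kappa/(2\lambda)\ge D/4$. By \eqref{star}, Lemma~\ref{lem:two} applies with $A_0=1$. Multiply its priors and its noise level by $\lambda$. The norms are then at most $\kappa$ and the noise level is $\s$. By (F1),
\[
q_*\ge c\lambda^2\mu a\ge cB\kappa/\sqrt N .
\]
This proves the first claim.

\emph{Step 3: the term $\min(\s^2,B^2\psi^2)$.} This term equals $B'^2\psi^2$, where $B'=\min(B,\s/\psi)$. If $B'\le D\s$, it is covered by Step 1. If $\psi^2\le D/\sqrt N$, it is covered by Step 2. Otherwise, put $\lambda=B'/(2D)$ and $\e=D\s/B'$. Then $\e\in[D\s/B,1]$ and $\e\ge\psi\ge N^{-1/4}$.

By \eqref{star}, $s\log p>2N$ and $p/s$ is large. Since $s_2\log p\le N$, we have $s_2<s/2$. Set
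\[
d=s-s_2\le N-1,\qquad p_1=\lceil p/2\rceil,\qquad p_2=p-p_1 .
\]
Then
\[
\binom{p_1}d\ge\Big(\frac p{2s}\Big)^sp^{-s_2}\ge e^{-3N}\binom ps .
\]
Also $s_2\log N\le N$: this follows from the assumption if $p\ge N$, and from $s_2\le\sqrt N$ otherwise. Hence $\e^{-s_2}\le e^N$. Since $N-1-d\le m+s_2$, the hypotheses of Lemma~\ref{lem:fisher} follow from \eqref{star} for $C_4$ large.

Place the prior of that lemma on the first $p_1$ columns, and let $\mathcal D$ consist of these columns. Take $\tau^2=c'\psi^2\le\e^2$, with $c'=c'(\delta)$ small enough for Lemmas~\ref{lem:fisher} and~\ref{lem:plant} to apply together. The following two mixtures are then at distance at most $C\sqrt\eta$:
\begin{itemize}
\item the parameter $\lambda(\bt,\mathbf 0)$, with noise level $\lambda\sqrt{\e^2+\tau^2}\in[\s/2,\s]$;
\item the parameter $\lambda(\bt,\tau\bu_2)$, with noise level $\lambda\e=\s/2$.
\end{itemize}
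Both parameters are $s$-sparse and have norm at most $3\lambda\le\kappa$. Under the prior, $\|\bt\|^2\in[1,1+3/\sqrt N]$. For $D$ large, $\tau^2\ge c'D/\sqrt N\ge6/\sqrt N$. The values of $Q$ are therefore separated by $\lambda^2\tau^2/2\ge cB'^2\psi^2$, and (F1) completes the proof. \qed

\end{document}
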